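\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}
\title{Extreme values of almost all Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every Dirichlet $L$-function reaches the Bondarenko--Seip bound on the critical line, in every dyadic interval from a power of $\log q$ up to any fixed power of its conductor $q$. We also show that the Riemann zeta function takes values of the Farmer--Gonek--Hughes order $\exp(c\sqrt{\log H\log\log H})$ on almost every interval of length $H=\exp((\log T)^\kappa)$ at height $T$, where $0<\kappa<1$. The results are unconditional.
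\end{abstract}

\maketitle

\section{Introduction}

Farmer, Gonek and Hughes \cite{FGH} conjectured that the maximum of $\log|\zeta(\frac12+it)|$ on $[0,T]$ is asymptotic to $(\frac12\log T\log\log T)^{1/2}$. The resonance method of Soundararajan \cite{S} gives the lower bound $(1+o(1))(\log T/\log\log T)^{1/2}$, and it does so for any Dirichlet $L$-function and on any long dyadic interval. Building on work of Aistleitner \cite{A}, Bondarenko and Seip \cite{BS1} used a far longer resonator to prove that
\begin{equation}\label{BS}
\max_{t\in[0,T]}|\zeta(\tfrac12+it)|\geqs\exp\bigg(c\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\bigg)
\end{equation}
for $c<1/\sqrt2$ and large $T$. The admissible range became $c<1$ in \cite{BS2} and $c<\sqrt2$ in the work of de la Bret\`eche and Tenenbaum \cite{dlBT}.

A long resonator produces off-diagonal terms, and in the proof of \eqref{BS} these are harmless only because they are positive. The argument therefore breaks down for $L(s,\chi)$. Bondarenko, Darbar, Hagen, Heap and Seip \cite{BDHHS} used Dedekind zeta functions to obtain a dichotomy: either some non-principal $L(s,\chi)$ satisfies \eqref{BS} with a small $c$, or $\zeta(s)$ takes still larger values. They regarded the first alternative as the more likely one. Recently, Dong, Yang and Zhao \cite{DYZ} showed that for a prime $q=T^{\theta+o(1)}$, $0<\theta\leqs1$, at least one non-principal character modulo $q$ satisfies \eqref{BS} for any $c<\sqrt{2\theta}$.

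We show that when the height is at most a power of the conductor, this is the behaviour of \emph{almost every} character. Moreover, the large value can be found on any prescribed segment of length $q^{o(1)}$.

\begin{theorem}\label{thm1}
Let $A\geqs1$, $0<\eta<1$ and $0<c<\sqrt{\eta/2}$. Let $Q$ be sufficiently large and put $H=Q^{1/\log\log\log Q}$. Then all but at most $Q^\eta$ of the integers $q\in[Q,2Q]$ have the following property. For each $T\in[0,Q^A]$, the inequality
\[
\max_{t\in[T,T+H]}|L(\tfrac12+it,\chi)|\geqs\exp\bigg(c\sqrt{\frac{\log Q\log\log\log Q}{\log\log Q}}\bigg)
\]
holds for all but a proportion $\exp(-\log Q/\sqrt{\log\log Q})$ of the characters $\chi$ modulo $q$.
\end{theorem}

On shorter segments we obtain values which are much larger in relation to the length. Here no modulus is excluded, and the result also applies to a single $L$-function on a typical segment.

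\begin{theorem}\label{thm2}
For each $0<\epsilon<1$ there is a constant $B\geqs4$ with the following property. Let $A\geqs1$, let $Q$ be sufficiently large, suppose that
\[
B\log\log Q\leqs\log H\leqs\frac{\log Q}{B\log\log Q},
\]
and put
\[
V=\sqrt{\log H\cdot\log\Big(\frac{\log Q}{\log H\log\log Q}\Big)}.
\]
Then
\[
\max_{t\in[T,T+H]}|L(\tfrac12+it,\chi)|\geqs\exp\big((1-\epsilon)V\big)
\]
with probability at least $1-e^{-\epsilon V/5}$, in each of the following two cases.
\begin{enumerate}
\item[(a)] A character $\chi$ of modulus $q\leqs Q$ is given, and $T$ is uniformly distributed in $[Q,2Q]$. This includes $L(s,\chi)=\zeta(s)$.
\item[(b)] A modulus $q\in[Q,2Q]$ and a height $T\in[0,Q^A]$ are given, and $\chi$ is uniformly distributed among the characters modulo $q$.
\end{enumerate}
\end{theorem}

Together, the theorems show that a typical character satisfies the first alternative of the dichotomy at all heights in a long range.

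\begin{corollary}
Let $A\geqs1$ and $0<\kappa<1$. There are constants $B,c>0$ such that, as $Q\to\infty$, all but a proportion $o(1)$ of the primitive characters $\chi$ of conductor $q\in[Q,2Q]$ satisfy
\[
\max_{t\in[T,2T]}|L(\tfrac12+it,\chi)|\geqs\exp\bigg(c\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\bigg)
\]
simultaneously for all $T$ with $(\log q)^B\leqs T\leqs q^A$. If also $\log T\leqs(\log q)^\kappa$, then the right-hand side may be replaced by $\exp(c\sqrt{\log T\log\log T})$.
\end{corollary}

These results fall short of settling the dichotomy in its original setting. Whether \eqref{BS} holds for a fixed non-principal character as $T\to\infty$, or even for some non-principal character of conductor $T^{o(1)}$, remains open. Also, the constant in Theorem~\ref{thm1} is smaller than the one obtained in \cite{DYZ} for a single character.

The maximum of zeta on a typical interval has been studied intensively since the conjectures of Fyodorov, Hiary and Keating \cite{FHK}; see \cite{ABBRS,N} for intervals of bounded length. For $H=(\log Q)^\theta$ with fixed $\theta>0$, Arguin, Ouimet and Radziwi\l\l\ \cite{AOR} showed that the maximum is $(\log Q)^{\sqrt{1+\theta}+o(1)}$, the upper bound being conditional on the Riemann hypothesis when $\theta>3$. Theorem~\ref{thm2} carries the lower bound from there up to $\log H\asymp\log Q/\log\log Q$, where $V$ has the order of Soundararajan's bound for the whole of $[Q,2Q]$. When $\log H=(\log Q)^{o(1)}$ we have $V\sim\sqrt{\log H\log\log Q}$. This is the maximum of $H$ independent Gaussians with the variance of Selberg's central limit theorem, so the constant $1$ is expected to be sharp in this range. We do not prove a matching upper bound.

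Our starting point is the following. After a long resonator has been averaged over a segment of length $H$, the surviving off-diagonal terms are indexed by the fractions $m/n\neq1$ with $|\log(m/n)|\lesssim1/H$, and they carry the factors $\chi(m)\overline{\chi(n)}$. We cannot show that the sum of their absolute values is small. However, the sum of their \emph{squares} is small. Indeed, $m$ must have a divisor $b\gg H$, and the rest of the fraction confines $b$ to a short interval. This suffices for a typical character, provided that the factors $\chi(m)\overline{\chi(n)}$ are nearly orthogonal. Although $m$ and $n$ are much larger than any power of $q$, they are so for most $q$, because a non-zero integer has few divisors.

This second moment argument is analogous to the study of random cosets of a linear code, as in \cite{B}. The weights used for Theorem~\ref{thm1} are those of \cite{BS1}, and we let primes occur in both the numerator and the denominator, in the spirit of \cite{dlBT}. For Theorem~\ref{thm2}, a plain second moment would lose a factor $\sqrt2$, as it does in Derrida's random energy model. We recover this factor by making the strength of the resonator complex (compare \cite{D}) and applying the three lines theorem. No information about zeros is used. It therefore seems likely that the method extends to $L$-functions of higher degree, but we have not carried this out.

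In Section~\ref{sec2} we study the resonator as a function on the infinite-dimensional torus. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, and Theorem~\ref{thm2} and the Corollary in Section~\ref{sec4}.

From now on, $\log_j$ is the $j$-fold iterated logarithm, $\Omega(n)$ is the number of prime factors of $n$, and $\widehat f(\xi)\coloneqq\int_{\mb R}f(u)e^{-i\xi u}\,du$.

\section{A resonator and its near-diagonal terms}\label{sec2}

We use throughout the kernel
\[
K(u)\coloneqq C\prod_{j\geqs1}\Big(\frac{\sin a_ju}{a_ju}\Big)^2,\qquad a_j=\tfrac16j^{-3/2},
\]
with $C$ chosen so that $\widehat K(0)=1$. The $j$th factor is the Fourier transform of a probability measure on $[-2a_j,2a_j]$, and $\sum2a_j<1$. Hence $0\leqs\widehat K\leqs1$, and $\widehat K$ vanishes outside $(-1,1)$. Since $|\sin w/w|\leqs e^{|\Im w|}\min(1,1/|w|)$, we have
\begin{equation}\label{decay}
K(u+iv)\ll e^{|v|-\sqrt{|u|}}.
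\end{equation}
We fix $c_0>0$ such that $\widehat K\geqs\frac12$ on $[0,c_0]$.

Let $\omega$ range over the completely multiplicative functions from the positive rationals to the unit circle. Under Haar measure the $\omega(p)$ are independent and uniformly distributed. For an absolutely convergent series $F(\omega)=\sum_\rho c_F(\rho)\omega(\rho)$, let $\|F\|$ be the $L^2$ norm, and put
\[
\|F\|_{\ell^1}\coloneqq\sum_\rho|c_F(\rho)|,\qquad
\mc S_h(F)\coloneqq\sum_{0<|\log\rho|\leqs1/h}|c_F(\rho)|^2.
\]
We write $F\preceq F'$ if $|c_F(\rho)|\leqs c_{F'}(\rho)$ for all $\rho$. Note that $\mc S_h(F)^{1/2}$ is a seminorm which is at most $\|F\|$, and that all three quantities are monotone with respect to $\preceq$.

Let $q\geqs1$ and $X\geqs y\geqs100$, and let $P$ be a set of primes in $(y,X]$ not dividing $q$. Let $r$ be a multiplicative function, supported on the square-free products of primes from $P$, with $0<r(p)\leqs1$ for $p\in P$. Put
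\[
J\coloneqq\sum_{p\in P}r(p)^2,\qquad
G\coloneqq\sum_{p\in P}\frac{r(p)}{\sqrt p},\qquad
\mc Z\coloneqq\prod_{p\in P}\big(1+2r(p)^2\big).
\]
For $z\in\mb C$, our resonator is
\[
R_z\coloneqq\prod_{p\in P}\Big(1+zr(p)\big(\omega(p)+\overline{\omega(p)}\big)\Big)
=\sum_{(m,n)=1}z^{\Omega(mn)}r(mn)\,\omega(m/n).
\]
Given an additive function $\psi\geqs0$ and a number $\Lambda>0$, let $R_z^*$ be the part of this sum with $\psi(mn)\leqs\Lambda$. Since $R_1^*$ is real, the weight $W\coloneqq(R_1^*)^2$ is non-negative. The $L$-function will be represented by
\[
D\coloneqq\sum_{(k,q)=1}\widehat K\Big(\frac{\log k}{\log X}\Big)\frac{\omega(k)}{\sqrt k},
\]
which we compare with the Euler products
\[
E_v\coloneqq\prod_{p\leqs X,\ p\nmid q}\Big(1-\frac{\omega(p)}{p^{1/2+iv}}\Big)^{-1},\qquad v\in\mb R.
\]
We have
\begin{equation}\label{DE}
1\preceq D\preceq E_0,\qquad D=\int_{\mb R}E_v\,K(v\log X)\log X\,dv.
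\end{equation}
We begin with the diagonal terms.

\begin{lemma}\label{diag}
Put $\mu=2\sum_{p\in P}\big(r(p)^2+r(p)p^{-1/2}\big)\psi(p)$, and suppose that
\[
\Lambda\geqs\mu+3\Big(\mu\max_{p\in P}\psi(p)\Big)^{1/2}
\qquad\text{and}\qquad
12G\max_{p\in P}\log p\leqs c_0\log X.
\]
Then $c_W(1)\leqs\mc Z$ and
\[
c_{DW}(1)\geqs\tfrac14\mc Z\exp\Big(\big(2+O(\max_{p\in P}r(p))\big)G\Big).
\]
\end{lemma}

\begin{proof}
The first claim holds because $c_W(1)=\|R_1^*\|^2\leqs\|R_1\|^2=\mc Z$.

The constant term of $E_0R_1^2$ is the total weight of the triples $(k,m_1/n_1,m_2/n_2)$ with product $1$, a triple having weight $k^{-1/2}r(m_1n_1)r(m_2n_2)$. At $p\in P$, the exponents of the two fractions form one of the pairs
\[
(0,0),\quad(1,-1),\quad(-1,1),\quad(-1,0),\quad(0,-1),\quad(-1,-1),
\]
with local weights $1$, $r^2$, $r^2$, $r/\sqrt p$, $r/\sqrt p$, $r^2/p$, where $r=r(p)$. The total weight is therefore
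\[
\prod_{p\in P}\Big(1+2r(p)^2+\frac{2r(p)}{\sqrt p}+\frac{r(p)^2}p\Big)
=\mc Z\exp\Big(\big(2+O(\max_{p\in P}r(p))\big)G\Big).
\]
Normalise the weights to a probability measure. Distinct primes are then independent, and $p\mid m_in_i$ with probability at most $2r^2+2r/\sqrt p$. Thus $\psi(m_in_i)$ has mean at most $\mu$ and variance at most $\mu\max\psi(p)$, and by Chebyshev's inequality it exceeds $\Lambda$ with probability at most $1/9$. The mean of $\log k$ is at most $3G\max\log p$, so $k>X^{c_0}$ with probability at most $1/4$. The remaining triples carry more than half of the total weight, and each contributes at least half of its weight to $c_{DW}(1)$.
\end{proof}

\begin{lemma}\label{norms}
For every $s\geqs0$,
\begin{equation}\label{norm1}
\|R_s\|\,\|E_0R_s\|\ll\sqrt{\log X}\,\exp\big((2+1/y)s^2J+2sG\big).
\end{equation}
If $z=x+i\xi$ and $|z|r(p)\leqs1$ for all $p\in P$, then uniformly in $v$,
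\begin{equation}\label{norm2}
\|E_vR_z^2\|\ll\sqrt{\log X}\,\exp\Big((6x^2+2\xi^2)J+O\Big(|z|G+|z|^4\sum_{p\in P}r(p)^4\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The squared modulus of the Euler factor of $E_v$ at $p$ is $(1-1/p)^{-1}$ times a Poisson kernel whose $\nu$th Fourier coefficient has modulus $p^{-|\nu|/2}$. The factors $(1-1/p)^{-1}$ have product $O(\log X)$. For $a=sr(p)$, the function $(1+2a\cos\theta)^2$ has mean $1+2a^2$, and its integral against the Poisson kernel with $v=0$ is $1+2a^2+4a/\sqrt p+2a^2/p$. This gives \eqref{norm1}. For $a=zr(p)$, the trigonometric polynomial $|1+2a\cos\theta|^4$ has constant term $1+8(\Re a)^2+4|a|^2+6|a|^4$, and its other coefficients are $O(|a|)$. This gives \eqref{norm2}.
\end{proof}

The next lemma takes the place of positivity. It puts no restriction on the length of the resonator.

\begin{lemma}\label{near}
Suppose that $Y\geqs25$, $y\geqs4Y$ and $25|z|^2r(p)^2\leqs Y/p$ for all $p\in P$. Then for $h>2$ and all real $v$,
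\[
\mc S_h(E_vR_z^2)\leqs4Y^2\,h^{-1+\log Y/\log y}\,\|E_vR_z^2\|^2.
\]
\end{lemma}

\begin{proof}
Write $F=E_vR_z^2=\prod_p\sum_{\nu\in\mb Z}g_p(\nu)\omega(p)^\nu$. If $p\notin P$, then $g_p(0)=1$ and $|g_p(\nu)|^2\leqs p^{-\nu}$ for $\nu\geqs1$. If $p\in P$, put $a=zr(p)$ and $w=p^{-1/2-iv}$. Then $|a|,|w|\leqs\frac15\sqrt{Y/p}\leqs\frac1{10}$, and
\begin{gather*}
g_p(0)=1+2a^2+2aw+a^2w^2,\qquad g_p(1)=2a+wg_p(0),\\
g_p(2)=a^2+wg_p(1),\qquad g_p(\nu)=wg_p(\nu-1)\quad(\nu\geqs3).
\end{gather*}
Hence $|g_p(0)|\geqs\frac12$ and
\begin{equation}\label{ratio}
|g_p(\nu)/g_p(0)|^2\leqs Y^{\min(\nu,2)}p^{-\nu}\qquad(\nu\geqs1).
\end{equation}

Now let $\rho=m/n$ be in lowest terms, with $0<|\log\rho|\leqs1/h$. Since $|\log\rho|\geqs1/\max(m,n)$, we have $m\geqs e^{-1/h}h>h/2$. Multiply together the exact prime power divisors of $m$, one at a time, until the product $b$ first reaches $h/2$. Before the last step the product is less than $h$, so it has at most $\log h/\log y$ prime factors from $P$, counted with multiplicity. By \eqref{ratio},
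\[
|c_F(\rho)|^2\leqs Y^{2+\log h/\log y}\,\frac{|c_F(\rho/b)|^2}{b}.
\]
The number $\rho$ is determined by $b$ and $\rho'=\rho/b$. For a given $\rho'$, the integer $b$ is at least $h/2$ and $\log b$ lies in an interval of length $2/h$. The sum of $1/b$ over such integers is at most $4/h$. Summing over $\rho'$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We first pass from the torus to the critical line, in a form suited to both theorems. Suppose that $q\leqs2Q$, $X\leqs Q$, $0\leqs T\leqs2Q^A$ and $(\log Q)^4\leqs H\leqs Q$. Given $\chi$ modulo $q$, put
\[
h\coloneqq H/(\log Q)^3,\qquad\omega_u(p)\coloneqq\chi(p)p^{-i(T+H/2+u)}\quad(p\nmid q).
\]
For a finite sum $F$ involving only primes $p\nmid q$, define
\begin{equation}\label{M}
\mc M(F)\coloneqq\frac1h\int_{\mb R}F(\omega_u)K(u/h)\,du
=\sum_\rho c_F(\rho)\widehat K(h\log\rho)\,\omega_0(\rho).
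\end{equation}
The term $\rho=1$ equals $c_F(1)$, and the terms with $|\log\rho|>1/h$ vanish.

\begin{lemma}\label{reduce}
Suppose that $\|DW\|_{\ell^1}\leqs Q$, and that either $\chi$ is non-principal or $T\geqs Q$. Then
\[
|\mc M(DW)|\leqs\Big(\max_{t\in[T,T+H]}|L(\tfrac12+it,\chi)|+O_A(1)\Big)\mc M(W)+O(1).
\]
\end{lemma}

\begin{proof}
Let $|u|\leqs H/4$ and $t=T+H/2+u$. As in \cite[Lemma 1]{BS2}, moving the line of integration to $\Re s=2$ and integrating term by term gives
\[
\int_{\mb R}L(\tfrac12+i(t+v),\chi)K(v\log X)\log X\,dv=D(\omega_u)+O(1).
\]
The error comes from the pole at $s=1$ when $\chi$ is principal, and is bounded by \eqref{decay} since then $t\geqs Q$. By \eqref{decay} and the trivial bound $L(\frac12+it,\chi)\ll q(1+|t|)$, the range $|v|>H/4$ contributes $O_A(1)$. Hence $|D(\omega_u)|$ is at most the maximum in the statement plus $O_A(1)$. We insert this in \eqref{M} and use that $W$ and $K$ are non-negative. The range $|u|>H/4$ contributes $O(1)$ to $\mc M(DW)$, again by \eqref{decay}.
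\end{proof}

We now choose the parameters for Theorem~\ref{thm1}. Fix $0<\delta<1/4$ such that $c<(1-4\delta)\sqrt{\eta/2}$, and put
\[
Y=\log Q\log_2Q,\qquad X=Q^{1/\log_2Q},\qquad N=Q^{(1/2-\delta)\eta}.
\]
Let $P$ be the set of primes $p\nmid q$ with
\[
y\coloneqq Y\exp\big((\log_2Q)^{1/2+\delta}\big)<p\leqs Y\exp\big((\log_2Q)^{1-\delta}\big),
\]
and set
\[
r(p)=\sqrt{\frac{\eta\log Q\log_2Q}{2\log_3Q}}\,\frac1{\sqrt p\,\log(p/Y)},\qquad
\psi(p)=\log\frac1{r(p)^2},\qquad\Lambda=\log N.
\]
Thus $R_1^*$ consists of the terms with $r(mn)\geqs N^{-1/2}$. Note that $\psi(p)\geqs\log(p/Y)$ and $\psi(p)\sim\log(p/Y)$, uniformly on $P$.

By the prime number theorem,
\[
\sum_{p\in P}\frac1{p\log(p/Y)}=\big(\tfrac12-2\delta+o(1)\big)\frac{\log_3Q}{\log_2Q}.
\]
This is uniform for $1\leqs q\leqs2Q$, since the primes dividing $q$ affect the sum by $O(\log Q/y)$. In the same way we find that
\begin{equation}\label{GJ}
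2G=(1-4\delta+o(1))\sqrt{\frac\eta2}\sqrt{\frac{\log Q\log_3Q}{\log_2Q}},\qquad
J\ll\frac{\log Q}{(\log_2Q)^{1/2+\delta}},
\end{equation}
and $\mu=(\frac12-2\delta+o(1))\eta\log Q$. In particular, the hypotheses of Lemma~\ref{diag} hold for large $Q$.

The failure of orthogonality modulo $q$ is measured by
\[
\Delta(q)\coloneqq\sum_{\substack{m/n\neq m'/n'\\ q\mid mn'-m'n}}c_{DW}(m/n)\,c_{DW}(m'/n'),
\]
where the fractions are in lowest terms.

\begin{lemma}\label{moduli}
If $Q$ is large, then $\Delta(q)\leqs Q^{-\delta\eta}$ for all but at most $Q^\eta$ integers $q\in[Q,2Q]$.
\end{lemma}

\begin{proof}
Let $F$ be the polynomial $DW$ formed with $q=1$. Then $DW\preceq F$ for every $q$. In the case $q=1$, as in all others, $\|D\|_{\ell^1}\leqs2\sqrt X$ and
\[
\|R_1^*\|_{\ell^1}\leqs\sqrt N\sum_{(m,n)=1}r(mn)^2=\sqrt N\,\mc Z\leqs\sqrt N\,e^{2J}.
\]
So \eqref{GJ} gives
\begin{equation}\label{l1}
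\|F\|_{\ell^1}\leqs NQ^{o(1)}.
\end{equation}
A term of $R_1^*$ involves at most $\log Q/\sqrt{\log_2Q}$ primes, each less than $(\log Q)^2$. Hence any two distinct fractions in the support of $c_F$ satisfy
\[
1\leqs|mn'-m'n|\leqs\exp\big(O(\log Q\sqrt{\log_2Q})\big).
\]
By the divisor bound, such an integer has at most $\exp(O(\log Q/\sqrt{\log_2Q}))=Q^{o(1)}$ divisors. Therefore
\[
\sum_{Q\leqs q\leqs2Q}\Delta(q)\leqs Q^{o(1)}\|F\|_{\ell^1}^2\leqs Q^{(1-2\delta)\eta+o(1)},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma~\ref{near} applies with $z=1$, and
\[
1-\frac{\log Y}{\log y}\sim(\log_2Q)^{-1/2+\delta},\qquad\log h\sim\frac{\log Q}{\log_3Q}.
\]
Together with \eqref{norm2} and \eqref{GJ}, it gives
\begin{align*}
\mc S_h(E_0R_1^2)&\leqs\exp\bigg(-\frac{(1+o(1))\log Q}{(\log_2Q)^{1/2-\delta}\log_3Q}+O\Big(\frac{\log Q}{(\log_2Q)^{1/2+\delta}}\Big)\bigg)\\
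&\leqs\exp\big(-2\log Q/\sqrt{\log_2Q}\big).
\end{align*}

Let $q$ satisfy the bound in Lemma~\ref{moduli}, a condition which does not involve $T$. Let $F$ be either $W$ or $DW$, so that $F\preceq DW\preceq E_0R_1^2$. By \eqref{M} and the orthogonality of characters,
\[
\frac1{\phi(q)}\sum_{\chi\bmod q}|\mc M(F)-c_F(1)|^2\leqs\mc S_h(F)+\Delta(q)
\leqs2\exp\big(-2\log Q/\sqrt{\log_2Q}\big).
\]
Consequently, outside a proportion $\exp(-\log Q/\sqrt{\log_2Q})$ of the characters, $\chi$ is non-principal and $|\mc M(F)-c_F(1)|\leqs1$ for both choices of $F$. For these characters Lemma~\ref{diag} gives
\[
\mc M(W)\leqs2\mc Z,\qquad|\mc M(DW)|\geqs\tfrac14\mc Ze^{(2+o(1))G}-1.
\]
Lemma~\ref{reduce} applies by \eqref{l1}, and yields
\[
\max_{t\in[T,T+H]}|L(\tfrac12+it,\chi)|\geqs e^{(2+o(1))G}.
\]
The theorem follows from \eqref{GJ} and the choice of $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

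Put
\[
\delta=\epsilon/4,\qquad\beta=1+\delta,\qquad\tau=\delta^2/6.
\]
We take a constant $M$ which is large in terms of $\delta$, and then $B$ large in terms of $M$. Let $X=Q^{1/20}$, $\psi(n)=\log n$ and $\Lambda=\log X$, and let $P$ be the set of primes $p\nmid q$ with
\[
y\coloneqq(\log Q)^M<p\leqs y_1\coloneqq\exp\Big(\frac{\log Q}{M\log H}\Big).
\]
Write $U=\log Q/(\log H\log_2Q)$, so that $U\geqs B$, and $S=\sum_{p\in P}1/p$. Mertens' theorem gives $S=\log(U/M^2)+O(1)$, whence $(1-\delta)\log U\leqs S\leqs\log U$. We take
\[
r(p)=\sqrt{\frac J{Sp}},\qquad\text{where}\quad J=\frac{(1-\delta)\log H}{4\beta^2}.
\]
This agrees with the earlier meaning of $J$, and $G=\sqrt{JS}$. Since $\log_2Q\leqs\log H/B$, we have
\begin{equation}\label{sizes}
2G\geqs(1-2\delta)V,\qquad G+V+\log_2Q\ll\frac J{\sqrt B},\qquad r(p)^2\leqs\frac{\log Q}p.
\end{equation}
Also $\mu\leqs(2J+2G)\log y_1\leqs\log Q/M$, so the hypotheses of Lemma~\ref{diag} hold. Finally $\mc Z=e^{2J+O(1)}$, and $\|DW\|_{\ell^1}\leqs Q$ by trivial estimates.

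Let $\mb E$ denote the expectation in case (a) or in case (b). Two distinct fractions $m/n$ with $mn\leqs X^3$ have logarithms at least $X^{-6}$ apart, and in case (b) they are incongruent modulo $q$. Hence, if $c_F$ is supported on such fractions with $(mn,q)=1$, then
\begin{equation}\label{mv}
\mb E|F(\omega_u)|^2\ll\|F\|^2\qquad(u\in\mb R),
\end{equation}
by the mean value theorem of Montgomery and Vaughan \cite{MV} in case (a) and by orthogonality in case (b). We now consider the off-diagonal contribution
\[
\mc E(z)\coloneqq\mc M(F_z)-c_{F_z}(1),\qquad F_z\coloneqq D(R_z^*)^2,
\]
which is a polynomial in $z$ with random coefficients.

\begin{lemma}\label{threelines}
If $Q$ is large, then $\mb E|\mc E(1)|\leqs\exp\big((2-3\delta^2)J\big)$.
\end{lemma}

\begin{proof}
Write $z=x+i\xi$. We first prove a bound valid for all $z$. By the Cauchy--Schwarz inequality and \eqref{mv}, both $\mb E|\mc M(F_z)|$ and $|c_{F_z}(1)|$ are
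\[
\ll\|DR_z^*\|\,\|R_z^*\|\leqs\|E_0R_{|z|}\|\,\|R_{|z|}\|.
\]
Since $B$ is large, \eqref{norm1} and \eqref{sizes} give
\begin{equation}\label{first}
\mb E|\mc E(z)|\leqs\exp\Big(\big(2|z|^2+\tfrac\tau2(1+|z|^2)\big)J\Big).
\end{equation}

Next suppose that $|z|^2\leqs9/\tau$. By \eqref{M} and \eqref{mv}, we have $\mb E|\mc E(z)|\ll\mc S_h(F_z)^{1/2}$. Every term of $R_z$ which is missing from $R_z^*$ involves at least $\log X/\log y_1=\frac M{20}\log H$ primes. Therefore
\[
DR_z^2-F_z\preceq H^{-M/20}E_0R_{e|z|}^2.
\]
By \eqref{norm2} the right-hand side has norm at most $H^{-M/20+O(1/\tau)}\leqs H^{-1}$. To estimate $\mc S_h(DR_z^2)$, we use \eqref{DE}, Minkowski's inequality, and Lemma~\ref{near} with $Y=225\tau^{-1}\log Q$, for which $\log Y/\log y\leqs2/M$. In view of \eqref{norm2}, this gives
\[
\mb E|\mc E(z)|\ll H^{-1}+Yh^{-1/2+1/M}\sqrt{\log Q}\,\exp\big((6x^2+2\xi^2)J+O(G/\sqrt\tau)\big).
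\]
Now $H^{-(1-\delta)/2}=e^{-2\beta^2J}$. So by \eqref{sizes}, as $M$ and $B$ are large,
\begin{equation}\label{second}
\mb E|\mc E(z)|\leqs\exp\big((6x^2+2\xi^2-2\beta^2)J\big)\qquad(|z|^2\leqs9/\tau).
\end{equation}

Put $\Phi(z)=e^{(2+\tau)Jz^2}\mc E(z)$. In the strip $\beta/2\leqs x\leqs\beta$, the bound \eqref{first} gives
\[
\mb E|\Phi(z)|\leqs\exp\big((4x^2+7\tau-\tfrac12\tau\xi^2)J\big).
\]
Thus $\mb E|\Phi(z)|$ is bounded in the strip, and it is at most $\exp((4\beta^2+7\tau)J)$ on the line $x=\beta$. On the line $x=\beta/2$ it is at most $\exp(7\tau J)$. This follows from the last display when $\xi^2\geqs8/\tau$, and from \eqref{second} otherwise, since $8x^2=2\beta^2$ on this line.

We apply Hadamard's three lines theorem to $z\mapsto\mb E(g\,\Phi(z))$, where $g$ is a unimodular random variable with $g\,\Phi(1)=|\Phi(1)|$. At $z=1$ the line $x=\beta$ has weight $(2-\beta)/\beta$, and so
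\[
\mb E|\Phi(1)|\leqs\exp\big((4\beta(2-\beta)+7\tau)J\big)=\exp\big((4-4\delta^2+7\tau)J\big).
\]
Dividing by $e^{(2+\tau)J}$ and recalling that $6\tau=\delta^2$, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{mv} we have $\mb E\,\mc M(W)\ll\mc Z$. Markov's inequality and Lemma~\ref{threelines} show that
\[
\mc M(W)\leqs e^{\delta V}\mc Z\qquad\text{and}\qquad|\mc E(1)|\leqs\mc Z
\]
outside an event of probability $O(e^{-\delta V}+e^{-3\delta^2J})$. In case (b) we add the principal character to this event. By \eqref{sizes}, and since $V\to\infty$ with $Q$, its probability is at most $e^{-\epsilon V/5}$. Outside it, Lemmas~\ref{diag} and~\ref{reduce} give
\[
\max_{t\in[T,T+H]}|L(\tfrac12+it,\chi)|\geqs\exp\big((2+o(1))G-\delta V\big)\geqs e^{(1-4\delta)V},
\]
as required.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $B_0$ be the constant in Theorem~\ref{thm2} for $\epsilon=1/2$, and take $B=B_0+1$. Each interval $[T,2T]$ in question contains one of the intervals $I_j=[2^{j/2},2^{(j+1)/2}]$, whose length $H_j$ is $\asymp T$. Here $\log_2Q\ll j\ll_A\log Q$. We use both theorems with $2A$ in place of $A$.

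If $\log H_j\geqs\log Q/\log_3Q$, we apply Theorem~\ref{thm1} with $\eta=1/2$ to an initial segment of $I_j$. This gives the required bound since $\log T\ll_A\log Q$. Otherwise we apply Theorem~\ref{thm2}(b) to the initial segment whose length $H$ satisfies
\[
\log H=\min\Big(\log H_j,\ \frac{\log Q}{B_0\log_2Q}\Big),
\]
and we denote the resulting value of $V$ by $V_j$. Then $V_j\geqs\sqrt{\log H}$. This is $\gg\sqrt{\log T\log_3T/\log_2T}$ for either value of the minimum, because now $\log T\ll\log Q/\log_3Q$. If $\log T\leqs(\log q)^\kappa$, then in fact $V_j\gg_\kappa\sqrt{\log T\log_2Q}$.

Since $V_j\gg\min(\sqrt j,(\log Q)^{1/3})$, the number of characters with modulus in $[Q,2Q]$ which are exceptional for some $j$ is
\[
\ll_AQ^{3/2}+Q^2\log Q\,\exp\Big(-\frac{\log Q}{\sqrt{\log_2Q}}\Big)+Q^2\sum_je^{-V_j/10}=o(Q^2).
\]
As there are $\gg Q^2$ primitive characters with conductor in $[Q,2Q]$, the proof is complete.
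\end{proof}

\end{document}
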